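\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[1]{\Vert#1\Vert}
\newcommand{\B}{\mathcal{B}(H)}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Spectra That Force Convergence of the Iterated Aluthge Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
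\maketitle

\begin{abstract}
Antezana, Pujals and Stojanoff proved that the iterated Aluthge transforms of a matrix converge, and asked for which Hilbert space operators this remains true. We give the complete answer in terms of the spectrum. If the spectrum is totally disconnected, then the iterates converge in norm to a normal operator. Every other nonempty compact subset of the plane is the spectrum of an operator whose iterates do not even converge weakly. The proof adapts an asymptotic regularity argument for firmly nonexpansive mappings.
\end{abstract}

\section{Introduction}

Many questions about an operator can be approached by passing to another one which has the same spectrum and is closer to being normal. A standard way of doing so is the transform introduced by Aluthge~\cite{Alu90}, which sends an operator with polar decomposition $T=U|T|$ to $|T|^{1/2}U|T|^{1/2}$. More generally, for $0<\lambda<1$ one considers
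\[
\Delta(T)=|T|^{\lambda}U|T|^{1-\lambda}.
\]
Normal operators are fixed by $\Delta$, and it is natural to ask whether the iterates $\Delta^n(T)$ converge to one of them.

Jung, Ko and Pearcy~\cite{JKP00} conjectured that the iterates always converge in norm. After a counterexample due to Thompson, they proposed strong convergence instead~\cite{JKP03}. Ch\=o, Jung and Lee~\cite{CJL05} then found a weighted shift whose iterates have no weak limit. On the positive side, Yamazaki~\cite{Yam02} showed that $\nor{\Delta^n(T)}$ tends to the spectral radius, and Dykema and Schultz~\cite{DS09} obtained strong convergence for a class of operators arising from measure-preserving transformations. Convergence was proved for $2\times2$ matrices by Ando and Yamazaki~\cite{AY03}, and for all matrices by Antezana, Pujals and Stojanoff~\cite{APS11}. The latter proof uses stable manifolds to control the Riesz projections of the iterates, and also gives continuity of the limit on the invertible matrices. Related matrix flows were recently studied by Izumi~\cite{Izu26}.

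The same three authors asked for a description of the operators whose iterates converge, and suggested compact operators as the first case (see~\cite{APS08} and the account in~\cite{Sta26}). A preprint of Bala~\cite{Bal26} announces norm convergence for compact operators, with an argument that starts from the matrix theorem. The later preprint of Stankovi\'c~\cite{Sta26} proves that the singular values of the iterates of a compact operator converge, and leaves aside the convergence of the iterates themselves. We use neither these results nor the matrix theorem.

Our approach comes from metric fixed point theory. Ariza-Ruiz, L\'opez-Acedo and Nicolae~\cite{ALN15} studied compositions of firmly nonexpansive mappings in geodesic spaces by means of two arguments. In one, the displacement is bounded by the decrease of a distance (their property $(P_1)$), and this bound is summed along the orbit. In the other, a distance which stops decreasing is shown to force an equality over $k$ consecutive steps, for every $k$, and a large $k$ gives a contradiction. Reasoning of the second kind goes back to Ishikawa~\cite{Ish76} and to Reich and Shafrir~\cite{RS87}. The Aluthge transform is an averaged iteration in the cone of positive operators (Remark~\ref{rmk-geom}). With the operator norm this cone is not uniformly convex, so the theorems of~\cite{ALN15} do not apply. We show that both arguments nevertheless survive if distances are replaced by positive operators, with Runge's theorem supplying the number of steps.

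Our aim is to determine exactly when the spectrum guarantees convergence. In Section~\ref{sec-reg} we prove that, for an arbitrary operator, the Riesz idempotents attached to open and closed parts of the polynomial hull of the spectrum converge geometrically to orthogonal projections. In Section~\ref{sec-conv} we deduce that the limiting oscillation of the iterates is at most twice the supremum of the circumradii of the components of the spectrum. In particular, \emph{the iterates converge in norm to a normal operator whenever the spectrum is totally disconnected}. This covers matrices and compact operators, but also algebraic operators, Riesz operators and all operators whose spectrum is countable or a Cantor set. We also obtain equicontinuity of the iterates at these operators, and convergence in every Schatten class. Finally, we prove that \emph{no other spectrum guarantees even weak convergence}. All results hold for every $\lambda\in\,]0,1[$.

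\section{Preliminaries}

\subsection{Some Notions on Spectra}

Let $H\neq\{0\}$ be a complex Hilbert space and $\B$ the algebra of its bounded operators. Unless stated otherwise, limits and neighborhoods in $\B$ refer to the norm. We write $\sigma(T)$, $\sigma_e(T)$ and $\spr(T)$ for the spectrum, the essential spectrum and the spectral radius of $T$.

Let $K\subseteq\C$ be nonempty and compact. Its \emph{polynomial hull} $\widehat K$ is the union of $K$ and the bounded components of $\C\setminus K$. We denote by $\Hol(K)$ the set of functions holomorphic near $K$, and by $\widehat\sigma(T)$ the hull of $\sigma(T)$. If $f\in\Hol(\sigma(T))$, then $S\mapsto f(S)$ is defined and continuous near $T$. If $f\in\Hol(\widehat\sigma(T))$, then $f(T)$ is a limit of polynomials in $T$, by Runge's theorem.

The \emph{circumradius} of a compact set is the radius of the smallest closed disc containing it. Let $\rho(K)$ be the supremum of the circumradii of the connected components of $K$. Thus $K$ is totally disconnected iff $\rho(K)=0$. A \emph{continuum} is a compact connected set with more than one point. It has no isolated points.

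\begin{lemma}\label{lem-partition}
For every $\eps>0$, the set $\widehat K$ is a disjoint union of finitely many compact sets, each contained in an open disc of radius $\rho(K)+\eps$. If $\rho(K)=0$, then $\widehat K=K$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a component of $\widehat K$, and let $\Gamma_0$ be the boundary of the unbounded component of $\C\setminus\Gamma$. By a classical theorem of plane topology~\cite{New51}, $\Gamma_0$ is connected. Since $\Gamma_0\subseteq\partial\Gamma\subseteq\partial\widehat K\subseteq K$, it lies in a closed disc of radius $\rho(K)$, and then so does $\Gamma$. A component of a compact space is the intersection of its open and closed neighborhoods. Hence some open and closed subset of $\widehat K$ contains $\Gamma$ and lies in an open disc of radius $\rho(K)+\eps$. Finitely many such subsets cover $\widehat K$, and we may make them disjoint. If $\rho(K)=0$, then all components of $\widehat K$ are points, so $\C\setminus K$ has no bounded component.
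\end{proof}

The next lemma is a matrix form of Herrero's theorem on normal limits of nilpotent operators~\cite{Her74}. We give a proof, based on a triangular matrix of the kind considered by Kahan~\cite{Kah73}.

\begin{lemma}\label{lem-nil}
Let $\Gamma\subseteq\C$ be a continuum, $z\in\Gamma$ and $\eps>0$. For every square matrix $M$ with $\sigma(M)\subseteq\Gamma$ there are a diagonal matrix $D$ with entries in $\Gamma$ and a matrix $M'$ such that
\[
\sigma(M')=\{z\}\quad\text{and}\quad\nor{M'-M\oplus D}<\eps.
\]
\end{lemma}
\begin{proof}
Suppose first that $M$ is the $1\times1$ matrix $(w)$. The open $\eps/2$-neighborhood of $\Gamma$ is path connected. By the Weierstrass theorem, there is a complex polynomial $\varphi$ which maps $[-1,1]$ into this neighborhood and satisfies $\varphi(0)=z$, $\varphi(1)=w$.

Let $L_d$ be the $d\times d$ matrix with entries $1/(j-k)$ for $j>k$ and $0$ otherwise. Hilbert's inequality gives $\nor{L_d-L_d^*}\le\pi$. The symmetric matrix $(L_d+L_d^*)/2$ has nonnegative entries, so its norm $h_d$ is an eigenvalue. Testing on a constant vector, we get
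\[
h_d\ge\frac1d\sum_{l=1}^{d-1}\frac{d-l}{l}\longrightarrow\infty .
\]
Thus $X_d=(L_d+L_d^*)/(2h_d)$ is a self-adjoint contraction with eigenvalue $1$, and $\nor{L_d/h_d-X_d}\to0$. For large $d$, the matrix $\varphi(L_d/h_d)$, whose spectrum is $\{z\}$, is within $\eps/2$ of $\varphi(X_d)$. The latter is normal and has $w$ as an eigenvalue. We diagonalize it unitarily and move its other eigenvalues into $\Gamma$, each by less than $\eps/2$. This settles the $1\times1$ case, and the diagonal case follows by taking direct sums.

In general, put $M$ in triangular form and move its diagonal entries slightly to distinct points of $\Gamma$. We may therefore assume that $M=GM_0G^{-1}$, with $M_0$ diagonal and $\sigma(M_0)\subseteq\Gamma$. Apply the diagonal case to $M_0$ with a sufficiently small error, and conjugate by $G\oplus I$.
\end{proof}

\subsection{The Aluthge Transform as an Averaged Mapping}

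From now on $\lambda\in\,]0,1[$ is fixed. For $T\in\B$ we write $T=UP$ for the polar decomposition, where $P=|T|$, and we put
\[
\Delta(T)=P^\lambda UP^{1-\lambda},\qquad T_n=\Delta^n(T)\quad(n\ge0).
\]
The same subscript notation is used for the iterates of an operator $S$. The map $\Delta$ commutes with scalar multiplication, direct sums and unitary conjugation, and $\nor{T_1}\le\nor T$. It is continuous, being the limit as $\delta\to0^+$ of the continuous maps $T\mapsto P^\lambda T(P+\delta)^{-\lambda}$, uniformly on bounded sets (compare~\cite{DS09}). Moreover,
\begin{equation}\label{eq-intertwine}
T_1P^\lambda=P^\lambda T,\qquad T\,UP^{1-\lambda}=UP^{1-\lambda}\,T_1 .
\end{equation}
The operators $T$ and $T_1$ are the two products of $P^\lambda$ and $UP^{1-\lambda}$, so their nonzero spectra agree. If either is invertible, then so is $P$, and they are similar. Hence $\sigma(T_1)=\sigma(T)$. Applying~\eqref{eq-intertwine} to resolvents, we get
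\begin{equation}\label{eq-intertwine-f}
f(T_1)P^\lambda=P^\lambda f(T)\quad\text{for }f\in\Hol(\sigma(T)).
\end{equation}

For $0<\alpha<1$ let $d\mu_\alpha(r)=\pi^{-1}\sin(\pi\alpha)\,r^{\alpha-1}\,dr$ on $]0,\infty[$. We shall use the beta integrals
\begin{equation}\label{eq-beta}
\int\frac{d\mu_\alpha(r)}{t+r}=t^{\alpha-1},\qquad
\int\frac{d\mu_\alpha(r)}{(t+r)^2}=(1-\alpha)\,t^{\alpha-2}\qquad(t>0).
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker T=\ker P$, and for $r>0$ put
\[
A_r=P^{2-\lambda}(P^2+r)^{-1},\qquad B_r=r^{1/2}\,UP^{1-\lambda}(P^2+r)^{-1}.
\]
Since $A_r^2+B_r^*B_r=P^{2-2\lambda}(P^2+r)^{-1}$, it follows from~\eqref{eq-beta} that
\begin{equation}\label{eq-kraus}
\int(A_r^2+B_r^*B_r)\,d\mu_\lambda=I-\Pi,\qquad
\int A_r^2\,d\mu_\lambda=(1-\lambda)(I-\Pi),\qquad
\int A_r\,d\mu_\lambda=P^\lambda ,
\end{equation}
where the integrals are taken in the weak operator topology. By the first identity and the Cauchy--Schwarz inequality, the integral below converges in the same sense.

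\begin{definition}
The \emph{averaging map} of $T$ is the map $\Phi_T:\B\to\B$ given by
\[
\Phi_T(X)=\Pi X\Pi+\int\big(A_rXA_r+B_r^*XB_r\big)\,d\mu_\lambda(r).
\]
For $m\ge1$ we write $\Phi_T^{(m)}=\Phi_{T_{m-1}}\circ\cdots\circ\Phi_{T_0}$.
\end{definition}

The following proposition realizes explicitly the complete contractivity of $f(T)\mapsto f(T_1)$, which is due to Foia\c s, Jung, Ko and Pearcy~\cite{FJKP03} for $\lambda=1/2$.

\begin{proposition}\label{prop-phi}
The map $\Phi_T$ is unital and completely positive, and $\Phi_T(f(T))=f(T_1)$ for every $f\in\Hol(\sigma(T))$. In particular, the sequence $(\nor{f(T_n)})$ is nonincreasing.
\end{proposition}
\begin{proof}
Complete positivity is clear from the definition, and $\Phi_T(I)=I$ by~\eqref{eq-kraus}. Hence $\Phi_T$ is contractive. Let $Q=f(T)$ and $R=(P^2+r)^{-1}$. From $QT=TQ$ we have $U^*QUP=PQ$, so
\[
(A_rQA_r+B_r^*QB_r)P^\lambda=P^{2-\lambda}R\,Q\,P^2R+rP^{2-\lambda}R\,Q\,R=A_rQ .
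\]
Integrating, we obtain $\Phi_T(Q)P^\lambda=P^\lambda Q$. By~\eqref{eq-intertwine-f}, the operators $\Phi_T(Q)$ and $f(T_1)$ agree on $(\ker T)^\perp$. If $0\ne x\in\ker T$, then $A_rx=B_rx=T_1x=0$, and both operators send $x$ to $f(0)x$.
\end{proof}

Like every unital completely positive map, $\Phi=\Phi_T^{(m)}$ preserves adjoints and satisfies the Schwarz inequality $\Phi(X)^*\Phi(X)\le\Phi(X^*X)$, see~\cite{Pau02}.

\begin{remark}\label{rmk-geom}
Suppose that $T$ is invertible. Let $G_n=|T_{n-1}|^\lambda\cdots|T_0|^\lambda$, so that $T_n=G_nTG_n^{-1}$. The positive operators $X_n=G_n^*G_n$ satisfy $X_{n+1}=X_n\,\#_\lambda\,(T^*X_nT)$, where $\#_\lambda$ is the weighted geometric mean. In the notation of geodesic spaces, this is the averaged iteration $X\mapsto(1-\lambda)X\oplus\lambda\,T^*XT$ of an isometry of the positive cone. The map $\Phi_T$ is its derivative at $I$, normalized to be unital and computed from the integral representation of operator means~\cite{KA80}. This is where the definition comes from, but the proofs do not use it.
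\end{remark}

For $0\le Z\le I$ we consider the seminorm $\nor x_Z=\langle Zx,x\rangle^{1/2}\le\nor x$. The name of the next property is borrowed from linear control theory.

\begin{definition}
Let $\nor T\le1$, $m\ge0$ and $\gamma\in\,]0,1]$. An operator $Z$ with $0\le Z\le I$ is \emph{$(m,\gamma)$-observable for $T$} iff
\[
\max_{0\le j\le m}\nor{T^jx}_Z\ge\gamma\nor x\quad\text{for all }x\in H.
\]
\end{definition}

For $m=0$ this simply says that $Z\ge\gamma^2I$.

\section{Asymptotic Regularity}\label{sec-reg}

In our applications $Z$ measures how far a quantity is from its maximum. The next lemma is the counterpart of the induction over consecutive steps in~\cite[Section 3]{ALN15}. It says that, if the maximum is nearly attained along $m$ vectors of an orbit of $T_1$, then it was nearly attained along $m+1$ vectors of an orbit of $T$. No invertibility is assumed.

\begin{lemma}\label{lem-key}
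There is a constant $c\in\,]0,1]$, depending only on $\lambda$, with the following property. If $\nor T\le1$, $m\ge1$ and $Z$ is $(m,\gamma)$-observable for $T$, then $\Phi_T(Z)$ is $(m-1,c\gamma^\kappa)$-observable for $T_1$, where $\kappa=2(2-\lambda)/(1-\lambda)$.
\end{lemma}
\begin{proof}
In this proof $C$ denotes positive constants which depend only on $\lambda$. Let $Z'=\Phi_T(Z)$. Then $0\le Z'\le I$ and, for every $y\in H$,
\begin{equation}\label{eq-square}
\nor y_{Z'}^2=\nor{\Pi y}_Z^2+\int\big(\nor{A_ry}_Z^2+\nor{B_ry}_Z^2\big)\,d\mu_\lambda(r).
\end{equation}
Fix a unit vector $\xi$ and put $\eta=\max_{0\le j\le m-1}\nor{T_1^j\xi}_{Z'}\le1$. We have to bound $\eta$ from below. Let $\delta\in\,]0,1]$, and note that $\mu_\lambda([t,2t])$ is a constant multiple of $t^\lambda$.

By~\eqref{eq-square}, for every $y$ there is $r\in[\delta^{-2},2\delta^{-2}]$ with $\nor{B_ry}_Z\le C\delta^\lambda\nor y_{Z'}$. For this $r$,
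\[
\nor{r^{1/2}B_r-UP^{1-\lambda}}=\nor{P^{3-\lambda}(P^2+r)^{-1}}\le\delta^2 .
\]
Therefore
\begin{equation}\label{eq-large-r}
\nor{UP^{1-\lambda}y}_Z\le C\delta^{-1}\nor y_{Z'}+\delta^2\nor y\quad\text{for all }y\in H.
\end{equation}

Again by~\eqref{eq-square}, there is $r\in[\delta^2,2\delta^2]$ such that $x=A_r\xi$ satisfies $\nor x_Z\le C\delta^{-\lambda}\eta\le C\delta^{-1}\eta$. For this vector,
\begin{equation}\label{eq-small-r}
\nor{Tx-UP^{1-\lambda}\xi}\le\sup_{s\ge0}\frac{rs^{1-\lambda}}{s^2+r}\le r^{(1-\lambda)/2}\le2\delta^{1-\lambda}.
\end{equation}
Let $1\le j\le m$. By~\eqref{eq-intertwine} and~\eqref{eq-small-r}, the vector $T^jx$ is within $2\delta^{1-\lambda}$ of $UP^{1-\lambda}T_1^{j-1}\xi$. Using~\eqref{eq-large-r} with $y=T_1^{j-1}\xi$, and then the observability of $Z$, we get
\[
\gamma\nor x\le\max_{0\le j\le m}\nor{T^jx}_Z\le C\big(\delta^{-1}\eta+\delta^{1-\lambda}\big).
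\]
Also, $\nor{P\xi}\le\nor{UP^{1-\lambda}\xi}\le\nor x+2\delta^{1-\lambda}$ by~\eqref{eq-small-r}. Thus
\begin{equation}\label{eq-P-small}
\gamma\nor{P\xi}\le C\big(\delta^{-1}\eta+\delta^{1-\lambda}\big).
\end{equation}

We now show that $\eta$ and $\nor{P\xi}$ cannot both be small. Since $\nor{T^jy}_Z\le\nor{Py}$ for $j\ge1$, observability gives
\[
\gamma^2\nor y^2\le\nor y_Z^2+\nor{Py}^2\quad\text{for all }y\in H.
\]
Apply this to $y=A_r\xi$, integrate with respect to $\mu_\lambda$, and add the same inequality for $y=\Pi\xi$. As $P$ commutes with $A_r$, we obtain from~\eqref{eq-kraus} and~\eqref{eq-square} that
\[
(1-\lambda)\gamma^2\le\eta^2+\nor{P\xi}^2 .
\]
Together with~\eqref{eq-P-small}, this yields $\gamma^2\le C(\delta^{-1}\eta+\delta^{1-\lambda})$ for every $\delta\in\,]0,1]$. In particular $\eta>0$. Choosing $\delta=\eta^{1/(2-\lambda)}$, we find $\gamma^2\le C\eta^{(1-\lambda)/(2-\lambda)}$, which is the assertion.
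\end{proof}

Runge's theorem allows us to replace the powers of $T$ by holomorphic functions, with constants that do not deteriorate along the iteration.

\begin{proposition}\label{prop-gain}
Let $\nor T<1$, $f_1,\dots,f_k\in\Hol(\widehat\sigma(T))$ and $\theta>0$. There exist $m\ge1$, $\beta\in\,]0,1/4]$ and a neighborhood $\U$ of $T$ with the following property. If $S\in\U$, $n\ge0$, $0\le Z\le I$ and
\[
\max_{1\le i\le k}\nor{f_i(S_n)x}_Z\ge\theta\nor x\quad\text{for all }x\in H,
\]
then $\Phi^{(m)}_{S_n}(Z)\ge\beta I$.
\end{proposition}
\begin{proof}
Choose polynomials $p_i$ with $\nor{f_i(T)-p_i(T)}<\theta/2$. Let $\U$ be a neighborhood of $T$, consisting of contractions, on which the $f_i(S)$ are defined and these inequalities persist. By Proposition~\ref{prop-phi}, $\nor{f_i(S_n)-p_i(S_n)}<\theta/2$ for all $S\in\U$ and $n\ge0$.

Let $m\ge1$ bound the degrees of the $p_i$, and let $\Lambda\ge\theta$ bound the sum of the moduli of the coefficients of each of them. An operator $Z$ as in the statement satisfies $\max_i\nor{p_i(S_n)x}_Z\ge\theta\nor x/2$, so it is $(m,\theta/(2\Lambda))$-observable for $S_n$. After $m$ applications of Lemma~\ref{lem-key}, the operator $\Phi_{S_n}^{(m)}(Z)$ is $(0,\gamma')$-observable, where $\gamma'>0$ depends only on $\lambda$, $m$ and $\theta/\Lambda$.
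\end{proof}

A first consequence is a spectral radius formula. Results of this type are known in various degrees of generality~\cite{Yam02,And05,Tam08}. We include the short proof of the version that we need.

\begin{proposition}\label{prop-radius}
If $T\in\B$ and $f\in\Hol(\widehat\sigma(T))$, then $\lim_{n\to\infty}\nor{f(T_n)}=\spr(f(T))$.
\end{proposition}
\begin{proof}
After rescaling, we may assume $\nor T<1$. Put $Q_n=f(T_n)$. The norms $\nor{Q_n}$ decrease to some $\ell$, and $\ell\ge\spr(Q_0)$ because all $Q_n$ have the same spectrum. Suppose that $\ell>\spr(Q_0)$, and choose $k$ with $\nor{Q_0^k}\le\ell^k/2$. By Proposition~\ref{prop-phi}, $\nor{Q_n^k}\le\ell^k/2$ for all $n$. For $R=Q_n/\nor{Q_n}$ and $Z=I-R^*R$ we have
\[
\sum_{j=0}^{k-1}\nor{R^jx}_Z^2=\nor x^2-\nor{R^kx}^2\ge\frac34\nor x^2 .
\]
Since $\nor{Q_n}\ge\ell$, Proposition~\ref{prop-gain} applies to the functions $(f/\ell)^j$, $0\le j<k$, with $\theta=1/(2\sqrt k)$. It provides $m$ and $\beta$, independent of $n$, such that $\Phi^{(m)}_{T_n}(Z)\ge\beta I$. By the Schwarz inequality,
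\[
Q_{n+m}^*Q_{n+m}\le\Phi^{(m)}_{T_n}(Q_n^*Q_n)\le(1-\beta)\nor{Q_n}^2I .
\]
Letting $n\to\infty$ gives $\ell^2\le(1-\beta)\ell^2$, which is impossible since $\ell>0$.
\end{proof}

We turn to Riesz idempotents. The following lemma bounds their displacement by their distance from being self-adjoint.

\begin{lemma}\label{lem-step}
Let $\nor T\le1$. Suppose that $\chi\in\Hol(\sigma(T))$ takes only the values $0$ and $1$, and that $g(z)=\chi(z)/z$ also belongs to $\Hol(\sigma(T))$. Put $E=\chi(T)$ and $E_1=\chi(T_1)$, and let $b\ge\max\{1,\nor{g(T)}\}$. Then $P^\lambda$ maps $\ran E$ bijectively onto $\ran E_1$, and
\[
\nor{E_1-E}\le4b^4\nor{E-E^*}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq-intertwine-f}, $P^\lambda\ran E\subseteq\ran E_1$. Equality holds because
\[
E_1=E_1T_1\,g(T_1)=P^\lambda E\,UP^{1-\lambda}g(T_1).
\]
Let $F$ and $F_1$ be the orthogonal projections onto $\ran E$ and $\ran E_1$, and put $\omega=\nor{E-E^*}$. We have $E=F+V$ with $V=FVF^\perp$, so $\nor V=\omega$. Likewise $\nor{E_1-F_1}=\nor{E_1-E_1^*}\le\omega$, where the inequality follows from $E_1-E_1^*=\Phi_T(E-E^*)$.

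From $TE=ET$ we get $TF=FTF$ and $FTF^\perp=FTV-VTF^\perp$. Hence
\[
\nor{F^\perp P^2F}=\nor{FT^*F\,TF^\perp}\le2\omega .
\]
For $x\in\ran E$ we have $x=g(T)Tx$, so $\nor{Px}\ge\nor x/b$. Since $\nor P\le1$,
\begin{equation}\label{eq-corner}
FP^\lambda F\ge FP^2F\ge b^{-2}F .
\end{equation}
In particular, $P^\lambda$ is injective on $\ran E$.

For $r>0$, the identity $F^\perp(P^2+r)^{-1}(P^2+r)F=0$ can be written as
\[
F^\perp(P^2+r)^{-1}F\cdot F(P^2+r)F=-F^\perp(P^2+r)^{-1}\cdot F^\perp P^2F .
\]
It follows from this and~\eqref{eq-corner} that
\[
\nor{F^\perp P^2(P^2+r)^{-1}F}=r\nor{F^\perp(P^2+r)^{-1}F}\le\frac{2\omega}{b^{-2}+r}.
\]
Integrating with respect to $\mu_{\lambda/2}$ and using~\eqref{eq-beta}, we obtain $\nor{F^\perp P^\lambda F}\le2b^{2-\lambda}\omega\le2b^2\omega$.

By~\eqref{eq-corner}, $FP^\lambda F$ is invertible on $\ran F$. Thus $\ran E_1=P^\lambda\ran F$ is the graph over $\ran F$ of the operator $W=F^\perp P^\lambda F\,(FP^\lambda F)^{-1}$, and $\nor W\le2b^4\omega$. The orthogonal projection onto the graph of $W$ is at distance $\nor W(1+\nor W^2)^{-1/2}$ from $F$. Consequently $\nor{E_1-E}\le\omega+2b^4\omega+\omega\le4b^4\omega$.
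\end{proof}

We can now give a rate of asymptotic regularity for Riesz idempotents. It holds for arbitrary operators and is locally uniform.

\begin{theorem}\label{thm-riesz}
Let $T\in\B$ and suppose that $\chi\in\Hol(\widehat\sigma(T))$ takes only the values $0$ and $1$. There exist $C>0$, $q\in\,]0,1[$ and a neighborhood $\U$ of $T$ such that, for every $S\in\U$, the sequence $(\chi(S_n))$ converges to an orthogonal projection $E_S$, and
\[
\nor{\chi(S_n)-E_S}\le Cq^n\quad\text{for all }n\ge0.
\]
\end{theorem}
\begin{proof}
We may assume $\nor T<1$. Replacing $\chi$ by $1-\chi$ if necessary, we may also assume that $g(z)=\chi(z)/z$ is holomorphic on the domain of $\chi$. Take $m$, $\beta$ and $\U$ from Proposition~\ref{prop-gain} for the functions $\chi$, $1-\chi$ and $\theta=1/3$. Shrinking $\U$, we find $b\ge1$ with $\nor{g(S)}\le b$ and $\nor{\chi(S)}\le b$ for all $S\in\U$. By Proposition~\ref{prop-phi}, the same bounds hold for all $S_n$.

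Fix $S\in\U$ and put $E_n=\chi(S_n)$ and $Y_n=i(E_n-E_n^*)$. The operators $Y_n$ are self-adjoint, $Y_{n+1}=\Phi_{S_n}(Y_n)$, and $\nor{Y_{n+1}}\le\nor{Y_n}\le2b$. We claim that
\begin{equation}\label{eq-contract}
\nor{Y_{n+m}}\le(1-2\beta)\nor{Y_n}.
\end{equation}
This is clear if $Y_n=0$. Otherwise, let $Z=\frac12\big(I\pm Y_n/\nor{Y_n}\big)$, with either sign. If $y\in\ran E_n$ or $y\in\ker E_n$, then $\langle Y_ny,y\rangle=0$, and so $\nor y_Z=\nor y/\sqrt2$. Hence, for all $x\in H$,
\[
\max\big\{\nor{E_nx}_Z,\ \nor{(I-E_n)x}_Z\big\}\ge\frac{\nor x}{2\sqrt2}\ge\frac{\nor x}{3}.
\]
Proposition~\ref{prop-gain} gives $\frac12\big(I\pm Y_{n+m}/\nor{Y_n}\big)\ge\beta I$ for both signs, which is~\eqref{eq-contract}.

Combining~\eqref{eq-contract} with Lemma~\ref{lem-step}, we arrive at an inequality of type $(P_1)$:
\[
\nor{Y_{n+m}}\le\nor{Y_n}-\frac{\beta}{2mb^4}\sum_{j=n}^{n+m-1}\nor{E_{j+1}-E_j}.
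\]
Summing it over consecutive blocks of length $m$, and using~\eqref{eq-contract} once more, we get
\[
\sum_{j\ge n}\nor{E_{j+1}-E_j}\le\frac{2mb^4}{\beta}\nor{Y_n}\le\frac{4mb^5}{\beta}(1-2\beta)^{\lfloor n/m\rfloor}.
\]
Thus $(E_n)$ converges at the required rate. Its limit is idempotent, and it is self-adjoint because $Y_n\to0$.
\end{proof}

\section{Convergence Results}\label{sec-conv}

We measure the possible failure of convergence by
\[
\osc(T)=\lim_{n_0\to\infty}\ \sup_{n,n'\ge n_0}\nor{T_n-T_{n'}} .
\]
The results of the previous section show that the iterates can oscillate only on the scale of the components of the spectrum.

\begin{theorem}\label{thm-main}
For every $T\in\B$ we have $\osc(T)\le2\rho(\sigma(T))$. If $\sigma(T)$ is totally disconnected, then:
\begin{itemize}
\item[(i)] $(T_n)$ converges in norm to a normal operator $\Delta^\infty(T)$ whose spectrum is $\sigma(T)$;
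\item[(ii)] the maps $\Delta^n$ are equicontinuous at $T$, that is, $\sup_n\nor{S_n-T_n}\to0$ as $S\to T$ in $\B$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\rho=\rho(\sigma(T))$ and let $\eps>0$. By Lemma~\ref{lem-partition}, $\widehat\sigma(T)$ is a disjoint union of compact sets $K_1,\dots,K_l$, where $K_i$ lies in an open disc with center $z_i$ and radius $\rho+\eps$. Choose disjoint open neighborhoods of these sets, and let $\chi_1,\dots,\chi_l$ be their indicator functions, defined on their union. Put
\[
f=\sum_{i=1}^lz_i\chi_i,\qquad h(z)=z-f(z).
\]
Then $T_n=f(T_n)+h(T_n)$. By Theorem~\ref{thm-riesz}, each sequence $(\chi_i(T_n))$ converges to an orthogonal projection. These projections have sum $I$ and pairwise products $0$, so $(f(T_n))$ converges to a normal operator $N_\eps$. By Proposition~\ref{prop-radius},
\begin{equation}\label{eq-near-normal}
\lim_{n\to\infty}\nor{T_n-N_\eps}=\lim_{n\to\infty}\nor{h(T_n)}=\spr(h(T))<\rho+\eps .
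\end{equation}
Hence $\osc(T)\le2(\rho+\eps)$, and the first assertion follows. From now on let $\rho=0$.

(i) The sequence $(T_n)$ is Cauchy. By~\eqref{eq-near-normal}, its limit $N$ is a limit of normal operators, so it is normal. If $z\in\sigma(T)$, then no $T_n-z$ is invertible, and neither is $N-z$. If $z\notin\sigma(T)$, then the norms $\nor{(T_n-z)^{-1}}$ are bounded by Proposition~\ref{prop-phi}, so $N-z$ is invertible.

(ii) By Theorem~\ref{thm-riesz} and~\eqref{eq-near-normal}, there are $n_0$ and a neighborhood $\U$ of $T$ such that $\nor{h(T_{n_0})}<\eps$ and $\nor{f(S_n)-f(S_{n_0})}<\eps$ for all $S\in\U$ and $n\ge n_0$. Since $\Delta$ is continuous, we can shrink $\U$ so that every $S\in\U$ satisfies $\nor{h(S_{n_0})}<\eps$, and $\nor{S_n-T_n}<\eps$ for $n\le n_0$. The norms $\nor{h(S_n)}$ are nonincreasing, so $\nor{S_n-S_{n_0}}<3\eps$ for $n\ge n_0$. This applies also to $S=T$. Therefore $\nor{S_n-T_n}<7\eps$ for all $n$ and all $S\in\U$.
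\end{proof}

As a first application, we recover the theorem of~\cite{APS11} and obtain continuity of the limit at singular matrices as well.

\begin{corollary}
On the space of $d\times d$ matrices, the maps $\Delta^n$ converge uniformly on bounded sets to a continuous retraction onto the set of normal matrices.
\end{corollary}
\begin{proof}
A pointwise convergent sequence of maps which is equicontinuous at every point converges uniformly on compact sets.
\end{proof}

The next application contains the statement announced in~\cite{Bal26}. Its hypothesis is also satisfied by Riesz operators and by polynomially compact operators.

\begin{corollary}\label{cor-compact}
Let $H$ be infinite-dimensional and let $\sigma_e(T)$ be totally disconnected. Then $(T_n)$ converges in norm to a normal operator $N$. If $T$ is compact, then $N$ is compact and has the same nonzero eigenvalues as $T$, with the same algebraic multiplicities. If $T$ belongs to the Schatten class $\mathcal S_p$, where $0<p<\infty$, then $\nor{T_n-N}_p\to0$.
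\end{corollary}
\begin{proof}
By Lemma~\ref{lem-partition}, $\C\setminus\sigma_e(T)$ is connected. By Fredholm theory, every point of $\sigma(T)\setminus\sigma_e(T)$ is then isolated in $\sigma(T)$. Thus $\sigma(T)$ is totally disconnected, and Theorem~\ref{thm-main} applies.

If $T$ is compact, then so are the $T_n$ and $N$. Let $\chi$ be equal to $1$ near a nonzero eigenvalue and to $0$ near the rest of $\sigma(T)$. The rank of $\chi(T_n)$ is constant by Lemma~\ref{lem-step}, and $\chi(T_n)\to\chi(N)$. Hence the multiplicities agree.

Finally, denote by $s_j$ the singular values, and let $t_j=(s_1(T)\cdots s_j(T))^{1/j}$. The transform commutes with exterior powers, so $\nor{\wedge^jT_n}\le\nor{\wedge^jT}$. It follows that $s_j(T_n)\le t_j$ and $s_j(N)\le t_j$. Therefore
\[
s_{2j}(T_n-N)\le s_{2j-1}(T_n-N)\le2t_j .
\]
If $T\in\mathcal S_p$, then $\sum_jt_j^p<\infty$ by Carleman's inequality. Since $s_j(T_n-N)\le\nor{T_n-N}\to0$, dominated convergence finishes the proof.
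\end{proof}

We show next that any continuum, however small or thin, is the spectrum of an operator with divergent iterates.

\begin{theorem}\label{thm-div}
Let $\Gamma\subseteq\C$ be a continuum, and let $N$ be the operator on $\ell^2$ given by $Ne_j=w_je_j$, where $(w_j)_{j\ge1}$ is a dense sequence in $\Gamma$. For every $\eps>0$ there is an operator $T$ such that $T-N$ is compact, $\nor{T-N}<\eps$, $\sigma(T)=\Gamma$, and for every $z\in\Gamma$ some subsequence of $(T_n)$ converges strongly to $zI$. In particular, $(T_n)$ has no weak limit and $\osc(T)\ge\diam\Gamma$.
\end{theorem}
\begin{proof}
For a set $J$ of indices, let $H_J$ be the closed span of $\{e_j:j\in J\}$. We construct, for $k\ge1$, increasing finite sets $J_k\supseteq\{1,\dots,k\}$, strictly increasing integers $n_k$, and operators
\[
S^{(k)}=M_k\oplus N|_{H_{J_k}^\perp},\quad\text{where $M_k$ acts on $H_{J_k}$ and }\sigma(M_k)=\{w_k\}.
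\]
At the same time we construct decreasing closed balls $\mathcal V_k$, with center $S^{(k)}$ and positive radius at most $1/k$, such that every $S\in\mathcal V_k$ satisfies
\begin{equation}\label{eq-ball}
\sigma(S)\subseteq\{z:\operatorname{dist}(z,\Gamma)<1/k\},\qquad
\nor{(\Delta^{n_k}(S)-w_kI)|_{H_{J_k}}}<1/k .
\end{equation}

Start with $J_0=\emptyset$, $n_0=0$, $S^{(0)}=N$, and the closed ball $\mathcal V_0$ of radius $\eps/2$ about $N$. Suppose that step $k-1$ is complete, and let $\delta$ be the radius of $\mathcal V_{k-1}$. The restriction $M$ of $S^{(k-1)}$ to the reducing subspace $H_{J_{k-1}\cup\{k\}}$ has spectrum in $\Gamma$. By Lemma~\ref{lem-nil}, there are a diagonal matrix $D$ with entries in $\Gamma$ and a matrix $M_k$ with $\sigma(M_k)=\{w_k\}$ and $\nor{M_k-M\oplus D}<\delta/2$.

Every tail of $(w_j)$ is dense in $\Gamma$. Hence we can approximate the diagonal entries of $D$ within $\delta/2$ by numbers $w_j$ with distinct indices outside $J_{k-1}\cup\{k\}$. Let $J_k$ consist of these indices together with $J_{k-1}\cup\{k\}$, and regard $M_k$ as an operator on $H_{J_k}$. The resulting operator $S^{(k)}$ lies in the interior of $\mathcal V_{k-1}$ and has spectrum $\Gamma$.

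By Theorem~\ref{thm-main}, $\Delta^n(M_k)\to w_kI$. As $\Delta$ respects direct sums, we can choose $n_k>n_{k-1}$ such that~\eqref{eq-ball} holds for $S=S^{(k)}$. Both conditions in~\eqref{eq-ball} are open, so they hold on a sufficiently small closed ball $\mathcal V_k\subseteq\mathcal V_{k-1}$ about $S^{(k)}$. This completes the construction.

Let $T=\lim_kS^{(k)}$, which belongs to every $\mathcal V_k$. Each $S^{(k)}-N$ has finite rank, so $T-N$ is compact and $\sigma(T)\supseteq\sigma_e(N)=\Gamma$. The reverse inclusion follows from~\eqref{eq-ball}. Given $z\in\Gamma$, take $k_1<k_2<\cdots$ with $w_{k_i}\to z$. By~\eqref{eq-ball}, $T_{n_{k_i}}e_j\to ze_j$ for every $j$. Since $(T_n)$ is bounded, $T_{n_{k_i}}\to zI$ strongly.
\end{proof}

Putting the two theorems together, we obtain the announced characterization.

\begin{theorem}\label{thm-char}
For a nonempty compact set $K\subseteq\C$, the following statements are equivalent:
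\begin{itemize}
\item[(i)] $K$ is totally disconnected;
\item[(ii)] the iterated Aluthge transforms of every Hilbert space operator with spectrum $K$ converge in norm;
\item[(iii)] the iterated Aluthge transforms of every operator on $\ell^2$ with spectrum $K$ converge in the weak operator topology.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm-main} shows that (i) implies (ii), and clearly (ii) implies (iii). If (i) fails, then $K$ contains a continuum $\Gamma$. The direct sum of the operator from Theorem~\ref{thm-div} and a diagonal operator on $\ell^2$ with spectrum $K$ violates (iii).
\end{proof}

\begin{corollary}
Let $N$ be a normal operator on $\ell^2$. The iterated Aluthge transforms of every compact perturbation of $N$ converge, in norm or equivalently in the weak operator topology, iff $\sigma_e(N)$ is totally disconnected.
\end{corollary}
\begin{proof}
If $\sigma_e(N)$ is totally disconnected, apply Corollary~\ref{cor-compact}. Otherwise $\sigma_e(N)$ contains a continuum $\Gamma$. Let $N'$ be a diagonal operator as in Theorem~\ref{thm-div}, and let $T$ be its perturbation given there. Normal operators on $\ell^2$ with the same essential spectrum are unitarily equivalent modulo compact operators, by the Weyl--von Neumann--Berg theorem~\cite{Ber71}. Applying this to $N$ and $N\oplus N'$, we see that some compact perturbation of $N$ is unitarily equivalent to $N\oplus T$, whose iterates have no weak limit.
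\end{proof}

\begin{example}
Let $K=[1,2]$. By Theorem~\ref{thm-main}, every operator with spectrum $K$ satisfies $\osc(T)\le1$. By Theorem~\ref{thm-div}, equality holds for an arbitrarily small compact perturbation of a positive diagonal operator. Hence the constant $2$ in Theorem~\ref{thm-main} cannot be lowered. If instead $K\subseteq[1,2]$ is a Cantor set, even one whose measure is arbitrarily close to $1$, then the iterates of every operator with spectrum $K$ converge in norm.
\end{example}

\section{Perspectives}

Theorem~\ref{thm-char} characterizes spectra, not individual operators. An operator whose spectrum contains a continuum may still have convergent iterates, as normal operators show, and deciding this requires information beyond the spectrum. We do not know whether the equicontinuity in Theorem~\ref{thm-main}(ii) holds only at operators with totally disconnected spectrum.

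There is also a quantitative question. Let $d(K)$ be the supremum of the diameters of the components of $K$. By Theorems~\ref{thm-main} and~\ref{thm-div} and Jung's inequality,
\[
d(K)\le\sup\{\osc(T):\sigma(T)=K\}\le2\rho(K)\le\frac2{\sqrt3}\,d(K).
\]
The supremum equals $d(K)$ when $K$ lies on a line. Its exact value for general $K$ remains to be found.

\section{Conclusions}

The spectrum of a Hilbert space operator forces its iterated Aluthge transforms to converge precisely when it is totally disconnected. In that case the convergence is in norm, the limit is normal, and the whole sequence is stable under small perturbations. The positive result rests on an asymptotic regularity argument from the theory of firmly nonexpansive mappings, which needs neither compactness nor invertibility.

\end{document}
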